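# Trapped modes in Neumann ladders: existence at every thickness and an exact count up to frequencies of order 1/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a periodic ladder of thickness $\varepsilon$ in which the width of one rung is multiplied by $\mu$. Delourme, Fliss, Joly and Vasilevskaya proved that its Neumann Laplacian has eigenvalues if $\mu<1$ and $\varepsilon$ is small. We prove existence for $\mu<1$ at every thickness. For thin ladders and every $\mu\ne1$ we find at least $c/\varepsilon$ eigenvalues, although the limit graph has no discrete spectrum when $\mu>1$. Apart from explicitly described exceptions, we count all eigenvalues exactly up to frequency $c/\varepsilon$. We also show that the symmetric modes in the first gap can disappear in thick ladders.

## 1. Setting and results

Let $L>0$, $\ell=L/2$, $0<\varepsilon<\min(1,\ell)$ and $0<\mu<1/\varepsilon$. The lower half of the ladder of [1] is

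$$\Omega=\{0<y<\varepsilon\}\cup\bigcup_{j\in\mathbb Z}\{|x-j|<\varepsilon b_j,\ 0<y<\ell\},\qquad b_0=\tfrac\mu2,\quad b_j=\tfrac12\ \ (j\neq0).$$

The Neumann Laplacian of the ladder is $A_0\oplus A_1$. Here $A_\sigma=-\Delta$ on $\Omega$ with Neumann conditions, except that $A_1$ has a Dirichlet condition on $y=\ell$. Thus $A_0$ is the symmetric part and $A_1$ the antisymmetric part. Their essential spectra do not depend on $\mu$ [1, Proposition 1].

We call $\omega\ge0$ an *eigenfrequency* if $\omega^2$ is an eigenvalue. A *gap* is a maximal open interval of $\omega>0$ on which $\omega^2\notin\sigma_{\rm ess}(A_\sigma)$. The *parity* $p\in\{e,o\}$ refers to $x\mapsto-x$.

Put $\tau^0(\omega)=\omega\ell+\sigma\pi/2$. By [1], the gaps of the limit quantum graph are the components of

$$\{\omega>0:\ |2\cos\omega\cos\tau^0-\sin\omega\sin\tau^0|>2|\cos\tau^0|\}.$$

Each point $\pi n$, $n\ge1$, is of one of three kinds.

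- It is *non-resonant* if $nL\notin\mathbb Z$. It is then the upper end of a graph gap if $\tan\tau^0(\pi n)>0$, and the lower end of one otherwise.
- It is a *crossing* if $nL+\sigma$ is an even integer. It is then interior to the graph spectrum.
- It is a *flat band* if $nL+\sigma$ is an odd integer. It then separates two graph gaps.

All other positive ends of graph gaps are called *ordinary*.

### Previous results

By [1], each graph gap contains one or two eigenfrequencies if $\mu<1$, and none if $\mu\ge1$. The main theorem of [1] says that, for small $\varepsilon$, $A_\sigma$ has an eigenvalue within $O(\sqrt\varepsilon)$ of any fixed one of these graph eigenvalues. So for $\mu<1$ the number of eigenvalues tends to infinity, at an unspecified rate. The sequel [2] expands these eigenvalues to every order, and Post's theorem [3] gives convergence with multiplicities. These results do not control eigenvalues that approach the essential spectrum of the graph.

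Gaps opening at crossings are observed numerically in [1]. That paper also asks whether the eigenvalues survive when $\varepsilon$ is not small.

In related settings, Grieser [4] describes the spectrum of thickened *compact* graphs up to frequencies of order $1/\varepsilon$. Nazarov [5] studies gap opening and the breakdown of flat bands in an unperturbed thin square lattice. Brown, Hoang, Plum and Wood [6] count the gap eigenvalues created by weak, sign-definite perturbations of a coefficient.

### New results

**Theorem 1.** *For all $L,\varepsilon,\mu$ as above, $A_1$ has an eigenvalue below its essential spectrum if and only if $\mu<1$.*

For the count, define for $b>0$

$$\gamma(b)=\frac{2b\arctan b-\log(1+b^2)}{\pi},\qquad R(b)=\frac2\pi\Big[\Big(\frac1b-b\Big)\arctan b+\log\frac{1+b^2}{4b}\Big],$$

$$z_o(b)=2\gamma(b),\qquad z_e(b)=\frac{1-bR(b)}{\ell+b/2}.$$

Note that $\gamma'(b)=\frac2\pi\arctan b>0$. Let $z_-$ and $z_+$ be the smaller and the larger of $z_e(\frac12),z_o(\frac12)$. We assign a contribution to each end of a graph gap.

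| End of the gap | Contribution |
|---|---|
| $0$ | none |
| ordinary | one even mode if $\mu<1$, otherwise none |
| non-resonant, upper end | one odd mode if $\mu<1$, otherwise none |
| non-resonant, lower end | one odd mode if $\mu>1$, otherwise none |
| flat band, upper end | one mode of each parity $p$ with $z_p(\mu/2)<z_-$ |
| flat band, lower end | one mode of each parity $p$ with $z_p(\mu/2)>z_+$ |

A flat band is *exceptional* if $z_p(\mu/2)\in\{z_-,z_+\}$ for some $p$. The $z_p$ are analytic and non-constant, so this happens only for a discrete set of $\mu$.

Let $\delta_n=\operatorname{dist}(nL,\mathbb Z)$ if $nL\notin\mathbb Z$, and $\delta_n=1$ otherwise.

**Theorem 2.** *Fix $L>0$ and $\mu>0$, $\mu\ne1$. There is $M=M(L,\mu)$ such that the following holds for $\sigma=0,1$, where an integer $n\geq0$ is called admissible if*
$$M(n+1)\varepsilon\le\delta_n .$$
*Counts include multiplicity, and implied constants depend only on $L,\mu$.*

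*(a) Let $n,n+1$ be admissible and let $G\subset(\pi n,\pi(n+1))$ be a graph gap. Then $A_\sigma$ has a gap $G_\varepsilon$ whose ends are within $O((n+1)\varepsilon)$ of those of $G$. The number of eigenfrequencies of each parity in $G_\varepsilon$ equals the sum of the contributions of the two ends of $G$. If an end is exceptional, the sum is a lower bound. Each graph eigenfrequency in $G$ is within $O((n+1)\varepsilon)$ of an even eigenfrequency in $G_\varepsilon$.*

*(b) Let $n$ be admissible and $\pi n$ a crossing. Then $A_\sigma$ has a non-empty gap whose ends are, in some order,*
$$\pi n\big(1+2\gamma(\tfrac12)\varepsilon\big)+O(n^2\varepsilon^2),\qquad \pi n\Big(1+\frac{\varepsilon}{1+\ell}\Big)+O(n^2\varepsilon^2).$$
*It contains exactly one eigenfrequency.*

*(c) Suppose that $n-1,n,n+1$ are admissible (omit $n-1$ if $n=0$) and that none gives an exceptional flat band. Then $A_\sigma$ has no other eigenfrequency, isolated or embedded, with $|\omega-\pi n|\le\pi/2$.*

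For rational $L$, all $n\le c/\varepsilon$ are admissible when $\varepsilon$ is small. For every $L$, any bounded frequency range is covered when $\varepsilon$ is small. We make no claim near non-admissible $n$.

For example, take $L=2$ and $\sigma=0$, the main numerical example of [1]. Each frequency period of length $\pi$ carries exactly three eigenfrequencies if $\mu<1$ and one if $\mu>1$. The graph predicts two and zero.

**Corollary 3.** *(i) For every $L$ and $\mu\neq1$, and all small $\varepsilon$, the ladder has at least $c(L,\mu)/\varepsilon$ distinct eigenvalues, with $c(L,\mu)>0$. If $\mu<1$, so does each of $A_0$ and $A_1$.*

*(ii) Let $L$ be irrational and $0,\dots,N+1$ admissible. The number of eigenfrequencies of the ladder in $[0,\pi N]$ is $(2L+3)N+O(1)$ if $\mu<1$, and $N+O(1)$ if $\mu>1$.*

The corresponding numbers for the graph are $(2L+2)N+O(1)$ and $0$.

The last theorem answers the question of [1] on thick ladders for the parameters considered there ($L=2$, $\mu=1/4$).

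**Theorem 4.** *Let $L=2$ and $0<\mu<1$. If $\varepsilon$ is close enough to $1$, then $A_0$ has a gap directly above its first band, and this gap contains no eigenfrequency.*

**Method.** For Theorem 2 we compare $A_\sigma$, with exponentially small error, to an operator described by monotone Prüfer-type phases. Comparison cannot exclude eigenvalues in or very near the bands. For that we use the vanishing Wronskian of an eigenfunction and its translate.

The cut-off of evanescent modes follows [4]. First-order junction corrections are as in [7], and their computation by conformal mapping is classical [8]. The slow cut-off in §2 is standard in trapped-mode theory; see [9].

Throughout, $Q(a)$ denotes the half-cell
$$Q(a)=\big((0,\tfrac12)\times(0,\varepsilon)\big)\cup\big((0,a)\times(0,\ell)\big),\qquad 0<a<\tfrac12 .$$

## 2. Proof of Theorem 1

Let $\Lambda(a)$ be the first eigenvalue on $Q(a)$, with a Dirichlet condition on $y=\ell$ and Neumann conditions elsewhere. Let $\phi$ be a real eigenfunction. We show that $\Lambda$ is strictly increasing.

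For $v=\cos(\pi y/2\ell)$,
$$\int_{Q(a)}\Big(|\nabla v|^2-\frac{\pi^2}{4\ell^2}v^2\Big)=-\Big(\frac12-a\Big)\frac{\pi}{4\ell}\sin\frac{\pi\varepsilon}{\ell}<0 ,$$
so $\Lambda(a)<\pi^2/4\ell^2$. Put $E(x)=\int(\phi_y^2-\Lambda(a)\phi^2)\,dy$, the integral being over the vertical section. The one-dimensional Poincaré inequality gives $E\ge0$ on $(0,a)$, and $E$ is not identically zero there. Since $\int_0^{1/2}E=-\int\phi_x^2\le0$, there is $x_0\in(a,\frac12)$ with $E(x_0)<0$.

For $0<t<a$ define $\tilde\phi\in H^1(Q(a-t))$ by
$$\tilde\phi(x,y)=\begin{cases}\phi(x+t,y),&x\le x_0-t,\\ \phi(x_0,y),&x_0-t\le x\le x_0,\\ \phi(x,y),&x\ge x_0.\end{cases}$$
This removes a strip from the rung and inserts one in the rail. Therefore
$$I:=\int_{Q(a-t)}\big(|\nabla\tilde\phi|^2-\Lambda(a)\tilde\phi^2\big)=tE(x_0)-\int_0^t\Big(E+\int\phi_x^2\,dy\Big)dx<0 ,$$
and $\Lambda(a-t)<\Lambda(a)$.

Now take $a=\varepsilon/2$. Neumann bracketing and the even periodic extension of $\phi$ show that $\inf\sigma_{\rm ess}(A_1)=\Lambda(a)$. If $\mu\ge1$, bracketing and monotonicity give $A_1\ge\Lambda(a)$.

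If $\mu<1$, take $t=(1-\mu)a$. Let $u$ be the even function equal to $\tilde\phi$ for $0<x<\frac12$ and to the periodic extension of $\phi$ for $x>\frac12$. Let $\xi_N(x)=\xi(x/N)$, where $\xi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. Integration by parts on $|x|>\frac12$ gives
$$\int_\Omega\big(|\nabla(\xi_Nu)|^2-\Lambda(a)\xi_N^2u^2\big)=2I+\int_\Omega(\xi_N')^2u^2=2I+O(1/N).$$
This is negative for large $N$, and the min–max principle applies. ∎

## 3. One cell

In §§3–6, $L,\mu,\sigma$ are fixed, $A=A_\sigma$, and both $\varepsilon$ and $k=\omega\varepsilon$ are sufficiently small. Positive constants $c,C$ depend only on $L,\mu$. The symbol $\eta$ stands for a bound $Ce^{-c/\varepsilon}$. It may change from line to line and absorbs powers of $\varepsilon$. On the rail between rungs, $\bar u(x)$ is the cross-sectional mean of $u$, and $u_\perp=u-\bar u$.

### 3.1 Two harmonic functions

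Consider the half-junction $\{X>0,\ 0<Y<1\}\cup\{0<X<b,\ Y>0\}$. By the Schwarz–Christoffel formula in the variable $t^2$, it is the conformal image of the first quadrant under
$$X+iY=\tfrac2\pi\big(\operatorname{artanh}t+b\arctan bt\big).$$
Its two ends correspond to $t\to1$ and $t\to i/b$, where respectively
$$X=\tfrac1\pi\log\tfrac2{|1-t|}+\tfrac{2b}\pi\arctan b+o(1),\qquad Y=\tfrac b\pi\log\tfrac2{|1+ibt|}+\tfrac2\pi\arctan\tfrac1b+o(1).$$
With $w=t\sqrt{1+b^2}/\sqrt{1+b^2t^2}$, set
$$V=\frac1\pi\log\Big|\frac{4(1+b^2t^2)}{(1+b^2)(1-t^2)}\Big|+\frac{2b}{\pi}\arctan b,\qquad W=\frac1\pi\log\Big|\frac{1+w}{1-w}\Big| .$$
Both are harmonic and locally $H^1$. They satisfy Neumann conditions, except that $W=0$ on $X=0$. Substitution, using $w'(1)=1/(1+b^2)$, gives

$$\begin{aligned}V&=X+o(1),&W&=X-\gamma(b)+o(1)&&(X\to\infty),\\ V&=-(Y-1)/b-R(b)+o(1),\quad&W&=o(1)&&(Y\to\infty).\end{aligned}\tag{1}$$

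By separation of variables the remainders decay exponentially.

### 3.2 Phases

Let $b\in\{\frac12,\frac\mu2\}$. Let $f\in L^2$ be supported in the rail $x>\varepsilon b$, with $\bar f=0$. A *cell solution* of parity $p$ with source $f$ is an $H^1$ solution of $(\Delta+\omega^2)u=f$ in $Q(\varepsilon b)$ such that:

- $u$ satisfies the boundary conditions of $A$ on the walls;
- on $x=0$ it satisfies a Neumann condition if $p=e$, and a Dirichlet condition if $p=o$;
- on $x=\frac12$, $\partial_xu$ is independent of $y$.

Write
$$Z(u)=\big(\bar u(\tfrac12),\ \omega^{-1}\bar u'(\tfrac12)\big),\qquad \|u\|_\omega^2=\frac1\varepsilon\int\big(|u|^2+\omega^{-2}|\nabla u|^2\big),\qquad \mathbf t(\vartheta)=(\sin\vartheta,\cos\vartheta).$$
The symbol $\wedge$ denotes the determinant of two vectors, and $\|\cdot\|$ is the $L^2$ norm.

**Lemma 5.** *For each parity and $\omega>0$, the source-free cell solutions form a one-dimensional space. Their data $Z$ are the multiples of $\mathbf t(\vartheta_p(\omega;b))$, where $\vartheta_p$ is smooth in $\omega$ and*
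$$\tfrac13\le\partial_\omega\vartheta_p\le C.\tag{2}$$
*With $\tau=\tau^0-k$ and the continuous argument that vanishes at $\tau=0$,*
$$\begin{aligned}\vartheta_o&=\tfrac\omega2-k\gamma(b)+O(k^2+k\varepsilon),\\ \vartheta_e&=\tfrac\pi2+\tfrac\omega2+\arg\big(\cos\tau-kbR(b)\sin\tau+ib\sin\tau\big)+O(k^2+k\varepsilon).\end{aligned}\tag{3}$$
*A cell solution with source $f$ satisfies*
$$\|u\|_\omega\le C\big(|Z(u)|+\omega^{-1}\|f\|\big),\qquad |Z(u)\wedge\mathbf t(\vartheta_p)|\le C\|f\| .\tag{4}$$

*Proof. Step 1: a priori bound.* We may take $u$ real. Put $U(X,Y)=u(\varepsilon X,\varepsilon Y)$. Then $(\Delta+k^2)U=F$ with $\|F\|=\varepsilon\|f\|$. The domain consists of $K=(0,b)\times(0,1)$, a horizontal arm $X>b$ and a vertical arm $Y>1$.

On the horizontal arm, the mean $P(X)$ of $U$ is a sinusoid of amplitude $r=|Z(u)|$. We extend it to all $X$. If $p=e$, the mean on the vertical arm is
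$$q(Y)=s\cos(\tau-k(Y-1))$$
for some $s\in\mathbb R$. Let $U_\perp$ be $U$ minus its cross-sectional mean on each arm, and let $U_K$ be the mean of $U$ over $K$. If $p=o$, set instead $q=s=U_K=0$, and $U_\perp=U$ on the vertical arm. Define
$$\langle U,\Phi\rangle_*=\int_KU\Phi+\int_{\rm arms}U_\perp\Phi_\perp,\qquad \mathcal E(U,\Phi)=\int_K\nabla U\cdot\nabla\Phi+\int_{\rm arms}\nabla U_\perp\cdot\nabla\Phi_\perp .$$
Integrating the means by parts in the weak formulation gives
$$\mathcal E(U,\Phi)-k^2\langle U,\Phi\rangle_*=P'(b)\Phi_h+bq'(1)\Phi_v-\int F\Phi_\perp .\tag{5}$$
Here $\Phi_h,\Phi_v$ are the means of $\Phi$ over the entrances of the two arms. The Dirichlet condition at the top of the rung, if present, is required only of $\Phi_\perp$.

Let $D=\mathcal E(U,U)^{1/2}$. The Poincaré and trace inequalities give
$$\|U-U_K\|_*+|P(b)-U_K|+|q(1)-U_K|\le CD .$$
Taking $\Phi=U-U_K$ in (5), we get $D\le C(kr+k|s|+\|F\|)$. For $p=e$, taking $\Phi=1$ gives
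$$P'(b)+bq'(1)=-k^2bU_K .\tag{6}$$
Hence $|U_K|+|q(1)|+|q'(1)|/k\le C(r+D)$, and so $|s|\le C(r+D)$. For small $k$ it follows that
$$D\le C(kr+\|F\|),\qquad |s|+|U_K|\le C(r+\|F\|).$$
Since
$$\|u\|_\omega^2=(\tfrac12-\varepsilon b)r^2+b(\ell-\varepsilon)s^2+\varepsilon\big(\|U\|_*^2+k^{-2}D^2\big),\tag{7}$$
the first estimate in (4) follows.

*Step 2: existence and monotonicity.* Take $f=0$ and impose $\partial_xu-i\omega\bar u=g\in\mathbb C$ on $x=\frac12$. This problem is Fredholm of index zero. If $g=0$, the imaginary part of Green's formula gives $Z(u)=0$, so $u=0$ by Step 1. Thus the problem is uniquely solvable, smoothly in $\omega$.

The source-free cell solutions therefore form a line, which is invariant under conjugation. Choose a real generator $v$ with $Z(v)=\mathbf t(\vartheta_p)$, smoothly in $\omega$. Green's formula for the pairs $(v,\partial_\omega v)$ and $(v,v)$ gives
$$\varepsilon(\omega\,\partial_\omega\vartheta_p-\sin\vartheta_p\cos\vartheta_p)=2\omega\|v\|^2,\qquad \varepsilon\omega\sin\vartheta_p\cos\vartheta_p=\|\nabla v\|^2-\omega^2\|v\|^2 .$$
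So $\partial_\omega\vartheta_p=\|v\|_\omega^2$, a form of Foster's reactance theorem. Now (2) follows from (7) and Step 1.

Green's formula for $(u,v)$ gives $\varepsilon\omega|Z(u)\wedge Z(v)|=|\int fv_\perp|$. On the rail, $\|v_\perp\|\le\varepsilon\|\nabla v\|\le C\varepsilon\omega$. This proves the second estimate in (4).

*Step 3: expansions.* Let $f=0$ and $r=1$, so that $D=O(k)$.

For $p=e$, we have $P=U_K+O(k)$ on $[0,b]$ and $P''=-k^2P$. So (6) yields
$$P'(0)+bq'(1)=O(k^3).$$
Next use (5) with $\Phi=V$, and the analogous identity for the harmonic function $V$ with test function $U$. In both, cut off the $\perp$-part of the test function near the far ends of the arms. This costs $O(\eta D)$. Subtracting and using (1) gives
$$P(b)-q(1)=bP'(b)-bR(b)q'(1)+O(k^2+\eta k).$$
Since $P(b)-bP'(b)=P(0)+O(k^2)$, we obtain
$$P(0)-iP'(0)/k=s\big(\cos\tau-kbR(b)\sin\tau+ib\sin\tau\big)+O(k^2+\eta k).$$
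If $P=\cos(kX+\chi)$, the left side is $e^{i\chi}$, and $\vartheta_e\equiv\frac\pi2+\frac\omega2+\chi \pmod \pi$.

For $p=o$, the same argument with $W$ gives $P(b)=(b-\gamma(b))P'(b)+O(k^2+\eta k)$. Thus $P(\gamma(b))=O(k^2+\eta k)$.

This proves (3) modulo $\pi$. By continuity we can choose the branches so that (3) holds as stated. ∎

From now on write
$$\vartheta_p=\vartheta_p(\cdot\,;\tfrac12),\qquad\varphi_p=\vartheta_p(\cdot\,;\tfrac\mu2).$$
Let $\chi_b(\tau)=\arg(\cos\tau+ib\sin\tau)$. This function is increasing and bi-Lipschitz, and it fixes every point of $\frac\pi2\mathbb Z$. By (3), the phases are within $O(k)$ of the *graph phases*
$$\vartheta^0_o(\omega;b)=\tfrac\omega2,\qquad\vartheta^0_e(\omega;b)=\tfrac\pi2+\tfrac\omega2+\chi_b(\tau^0).\tag{8}$$
These are the phases of the odd and even solutions on the limit graph with rung weight $2b$. Moreover
$$\tan(\chi_{\mu/2}-\chi_{1/2})(\tau)=\frac{2(\mu-1)\tan\tau}{4+\mu\tan^2\tau},\qquad\text{so}\qquad|\varphi_p-\vartheta_p|\le\tfrac\pi2-c .\tag{9}$$

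As $\omega\to0$, the odd phases tend to $0$ and the even phases to $(1+\sigma)\pi/2$. Fix $\omega_0>0$, independent of $\varepsilon$, so small that all phases stay within $\pi/8$ of these limits on $(0,2\omega_0]$.

We may also assume $A_1\ge4\omega_0^2$. Indeed, integration from the Dirichlet boundary controls by $C\|\nabla u\|^2$ both $\int u^2$ over the rungs and $\varepsilon^{-1}\int u^2$ over the junctions. Horizontal integration then controls the rail.

## 4. A solvable comparison operator

Cut $\Omega$ at $x\in\mathbb Z+\frac12$. Let $B$ be the self-adjoint operator of the form $\int|\nabla u|^2$ on functions that are $H^1$ on the cut domain, have $\bar u$ continuous at the cuts, and vanish on $y=\ell$ if $\sigma=1$. For $u\in D(B)$, $\bar u'$ is also continuous, and $\partial_xu_\perp=0$ on both sides of each cut.

Let $Z_j=(\bar u,\bar u'/\omega)$ at $x=j+\frac12$. Let $Z^*$ denote $Z$ with its second component negated. The even and odd parts of $u$ about $x=j$ have data $\frac12(Z_j\pm Z_{j-1}^*)$. Abbreviate $\alpha=\vartheta_e$, $\beta=\vartheta_o$.

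By Lemma 5, eigenfunctions of $B$ of parity $p$ correspond exactly to non-zero square-summable solutions of
$$Z_0\wedge\mathbf t(\varphi_p)=0,\qquad (Z_j+Z^*_{j-1})\wedge\mathbf t(\alpha)=(Z_j-Z_{j-1}^*)\wedge\mathbf t(\beta)=0\quad(j\ge1).\tag{10}$$
The last two equations imply
$$d\,Z_j=TZ_{j-1},\qquad d=\sin(\alpha-\beta),\quad T=\begin{pmatrix}\sin(\alpha+\beta)&2\sin\alpha\sin\beta\\2\cos\alpha\cos\beta&\sin(\alpha+\beta)\end{pmatrix},\tag{11}$$
and are equivalent to this if $d\ne0$. Note that $\det T=d^2$.

In the periodic case a non-zero Bloch solution $Z_j=e^{ij\theta}Z_0$ exists exactly when
$$\cos^2\tfrac\theta2\,\cos\alpha\sin\beta+\sin^2\tfrac\theta2\,\sin\alpha\cos\beta=0 .$$
Changing one cell does not affect the essential spectrum, by the usual cut-off of singular sequences. So the gaps of $B$ are the components of $\{\mathcal D>0\}$, where
$$\mathcal D=\sin2\alpha\,\sin2\beta .$$

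An *edge of parity $p$* is a frequency $\omega>0$ with $\vartheta_p(\omega)\in\frac\pi2\mathbb Z$. It is *separated* if the other phase is at distance at least $\varepsilon^2$ from $\frac\pi2\mathbb Z$. It is *regular* if, in addition, $|\sin(\varphi_{p'}-\vartheta_p)|\ge\varepsilon^2$ for both $p'=e$ and $p'=o$.

On a gap $(\omega_-,\omega_+)$ there are integers $m_e\equiv m_o\pmod2$ such that
$$\hat\vartheta_p:=\vartheta_p-m_p\tfrac\pi2\in(0,\tfrac\pi2).$$
Put $\hat\varphi_p=\varphi_p-m_p\frac\pi2$.

**Lemma 6.** *If the positive ends of the gap are separated, the number of eigenfrequencies of $B$ of parity $p$ in it is*
$$\mathbf 1\{\hat\varphi_p(\omega_-)<0\}+\mathbf 1\{\hat\varphi_p(\omega_+)>\tfrac\pi2\}.\tag{12}$$

*Proof.* Define $\psi\in(0,\frac\pi2)$ by
$$\tan^2\psi=\tan\hat\vartheta_e\,\tan\hat\vartheta_o .$$
It increases from $0$ to $\frac\pi2$ across the gap.

If $d\neq0$, the matrix $T/d$ is hyperbolic, and direct multiplication shows that its contracting direction is $\mathbf t(-\psi-m_p\frac\pi2)$. If $d=0$, the equations for $j\ge1$ say that $Z_j\parallel\mathbf t(\alpha)$ and $Z_{j-1}\parallel\mathbf t(-\alpha)$. Then $Z_j=0$ for $j\ge1$, and $Z_0$ has the same direction as before.

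So $\omega$ is an eigenfrequency of parity $p$, with multiplicity one, exactly when
$$\Psi_p:=\hat\varphi_p+\psi\in\pi\mathbb Z .\tag{13}$$
The function $\Psi_p$ is strictly increasing. By (9),
$$\Psi_p(\omega_-)\in[-\tfrac\pi2,\pi-c],\qquad\Psi_p(\omega_+)\in[c,\tfrac{3\pi}2].$$
It therefore takes the value $0$ exactly when the first condition in (12) holds, and the value $\pi$ exactly when the second holds. It takes no other value in $\pi\mathbb Z$. ∎

The description of the gaps and equation (13) also hold for the limit graph, with the phases (8).

## 5. From $B$ to $A$

Fix a smooth, even, $1$-periodic function $\zeta(x)$. Let it equal $1$ near $\mathbb Z+\frac12$ and be supported in the *middle zones* $|x-j-\frac12|<\frac15$. Put
$$Ju=u-\zeta u_\perp .$$

**Lemma 7.** *Let $\{H,H'\}=\{A,B\}$, and let $I\subset[0,\varepsilon^{-2}]$ be a closed interval. In each parity,*
$$\operatorname{rank}\mathbf 1_{I+[-\eta,\eta]}(H')\ge\operatorname{rank}\mathbf 1_I(H),$$
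*where infinite ranks are allowed.*

*Proof.* Let $\mathcal H$ be the spectral subspace of $H$ for $[0,\varepsilon^{-2}]$. For $m\ge1$, the operator $S_m=((\pi m/\varepsilon)^2-H)^{1/2}$ on $\mathcal H$ satisfies $2m/\varepsilon\le S_m\le\pi m/\varepsilon$.

For $u\in\mathcal H$, let $u_m(x)$ be its $m$-th orthonormal cosine coefficient on a rail segment. If $H=B$, treat the two halves of the segment separately and reflect each evenly across the cut. Then $u_m^{(2l)}=(S_m^{2l}u)_m$ for all $l$, so $u_m$ is entire. Taylor's formula gives, for $x$ in a middle zone,
$$u_m(x+\tfrac15)+u_m(x-\tfrac15)=2\big(\cosh(S_m/5)u\big)_m(x).\tag{14}$$
Apply this to $\cosh(S_m/5)^{-1}u$ and to $\cosh(S_m/5)^{-1}S_m^2u$. The $H^2$ norm of $u_m$ on the union of the middle zones is then at most $C(m/\varepsilon)^2e^{-2m/(5\varepsilon)}\|u\|$. Summing over $m$, the piecewise $H^2$ norm of $\zeta u_\perp$ is at most $\eta\|u\|$.

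Near the cuts $Ju=\bar u$, so $Ju\in D(A)\cap D(B)$. Write $I=[\lambda-h,\lambda+h]$. On the range of $\mathbf 1_I(H)$ the map $J$ is injective and preserves parity, and
$$\|(H'-\lambda)Ju\|\le(h+\eta)\|Ju\| .$$
The spectral theorem gives the claim. ∎

The next lemma treats the region that Lemma 7 cannot resolve.

**Lemma 8.** *A frequency $\omega$ is an eigenfrequency of neither $A$ nor $B$ in each of the following cases:*

1. *$\omega$ is within $\varepsilon^7$ of a regular edge;*
2. *$\omega\ge\omega_0$, $\mathcal D(\omega)<0$, and $\omega$ is at distance at least $\varepsilon^7$ from all edges;*
3. *$\sigma=0$ and $0<\omega\le\omega_0$.*

*Proof.* Put
$$\Gamma_p=\tfrac12\,\mathbf t(\varphi_p)\wedge T\mathbf t(\varphi_p)=\sin^2\varphi_p\cos\alpha\cos\beta-\cos^2\varphi_p\sin\alpha\sin\beta .$$
We first bound $d$ and $\Gamma_p$ from below.

At a regular edge, $|d|\ge c\varepsilon^2$ and $|\Gamma_p|\ge c\varepsilon^6$. By (2), these bounds persist in case 1.

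If $\mathcal D<0$, there is no cancellation between the two terms of $\Gamma_p$, nor between those of $d=\sin\alpha\cos\beta-\cos\alpha\sin\beta$. In case 2, $\alpha$ and $\beta$ are at distance at least $\varepsilon^7/3$ from $\frac\pi2\mathbb Z$. So $|d|\ge c\varepsilon^7$ and $|\Gamma_p|\ge c\varepsilon^{14}$.

In case 3, $\alpha-\frac\pi2$ and $\beta$ lie in $[\omega/3,\pi/8]$. So $|d|\ge c$ and $|\Gamma_p|\ge c\omega$.

It therefore suffices to prove that
$$|\Gamma_p|\le\eta\,\omega\quad\text{at every eigenfrequency of parity $p$ with }|d|\ge\varepsilon^8 .\tag{15}$$
For $B$ this is immediate, because $Z_0$ must be a contracting eigenvector of $T/d$, so that $\Gamma_p=0$.

Let $u$ be a real eigenfunction of $A$ of parity $p$. Let $\nu_j$ be its $\|\cdot\|_\omega$-norm on the cell $|x-j|<\frac12$, and put $\nu_j^*=\nu_{j-1}+\nu_j+\nu_{j+1}$.

Now $S_m$ acts on $u$ as a number, so (14) gives a local estimate. Together with the transverse Poincaré inequality, it shows that on the middle zone around $j+\frac12$,
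$$\|u_\perp\|_{H^2}\le\eta\,\omega\,(\nu_j+\nu_{j+1}).\tag{16}$$
The even and odd parts of $Ju$ about $x=j$ are thus cell solutions with sources of norm at most $\eta\omega\nu_j^*$. By (4),
$$\begin{gathered}\nu_j\le C(|Z_{j-1}|+|Z_j|)+\eta\nu_j^*\quad(j\ge0),\\ |dZ_j-TZ_{j-1}|\le\eta\omega\nu_j^*\quad(j\ge1),\qquad |Z_0\wedge\mathbf t(\varphi_p)|\le\eta\omega\nu_0^* .\end{gathered}\tag{17}$$
By parity, $\nu_{-1}=\nu_1$ and $|Z_{-1}|=|Z_0|$.

Consider the finite quantities
$$S=\sup_{j\ge0}\varepsilon^{9j}\nu_j>0,\qquad S'=\sup_{j\ge0}\varepsilon^{9j}|Z_j| .$$
The first inequality in (17) gives $S\le CS'+\eta S$, so $S\le CS'$. The second gives $\varepsilon^{9j}|Z_j|\le(C\varepsilon+\eta)S'$ for $j\ge1$. Hence $S'=|Z_0|\neq0$. Normalize $|Z_0|=1$. Then $\nu_0,\nu_1,\nu_2\le C\varepsilon^{-18}$.

The functions $u(x,y)$ and $u(x+1,y)$ solve the same problem on $\Omega\cap\{x>\frac12\}$, and both lie in $H^1$. By Green's formula their Wronskian, integrated over $x=\frac12$, vanishes. The means contribute $\varepsilon\omega\,Z_0\wedge Z_1$ to this integral. By (16), the remaining part is at most $\eta\omega^2$. Thus
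$$|Z_0\wedge Z_1|\le\eta\omega .$$
The second inequality in (17) now gives $|Z_0\wedge TZ_0|\le\eta\omega$. The third gives $Z_0=\pm\mathbf t(\varphi_p)+O(\eta\omega)$. This proves (15). ∎

**Proposition 9.** *Let $(\omega_-,\omega_+)$ be a gap of $B$ whose positive ends are separated. Then $A$ has a gap whose ends are within $\eta$ of $\omega_\pm$.*

*If the positive ends are regular, (12) counts the eigenfrequencies of $A$ of parity $p$ in this gap. In any case, each inequality in (12) that holds with margin at least $\varepsilon^2$ yields one eigenfrequency of $A$, within $\eta$ of the corresponding root of (13).*

*Proof.* By (2), the gap has length at least $c\varepsilon^2$. Consider the frequency interval
$$[\omega_-+\tfrac12\varepsilon^7,\ \omega_+-\tfrac12\varepsilon^7].$$
If $\omega_-=0$, replace its left end by $\omega_0$. In that case $\sigma=1$, and $A$ has no spectrum at frequencies below $2\omega_0$. Neither does $B$, by (13).

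By Lemmas 6 and 7, $A$ has no essential spectrum on this interval. Lemma 7, applied around $\omega_\pm^2$, shows that $A$ has essential spectrum within $\eta$ of each positive end. This gives the gap.

If the ends are regular, Lemma 8 excludes eigenfrequencies of both operators within $\varepsilon^7$ of them. Lemma 7, applied in both directions, then shows that the two counts agree.

Finally, within $\varepsilon^7$ of a separated end, the definition of $\psi$ shows that $\Psi_p$ varies by $O(\varepsilon^{5/2})$. A root arising from an inequality with margin $\varepsilon^2$ is therefore at distance at least $\varepsilon^7$ from both ends, and Lemma 7 applies to it. ∎

## 6. Proof of Theorem 2 and Corollary 3

We take $M$ large. This makes $\varepsilon$ and $k$ small in the frequency ranges concerned. The constants $c,C$ do not depend on $M$.

Define *graph edges* using the phases (8) with $b=\frac12$. The odd graph edges are the points $\pi n$, $n\geq1$. Such a point is also an even graph edge exactly when $nL\in\mathbb Z$, and we then call it *double*. The other even graph edges are the ordinary ends. By (2) and (3), a graph edge with $\vartheta_p^0=m\pi/2$ corresponds to the edge of $B$ with $\vartheta_p=m\pi/2$, at distance $O(k)$.

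### 6.1 Edges that are not double

Let $\omega^0$ be such a graph edge. Let $n$ be the integer nearest to $\omega^0/\pi$, and assume it is admissible. Put $\rho=\operatorname{dist}(\tau^0(\omega^0),\frac\pi2\mathbb Z)$. By (8), $|\omega^0-\pi n|\le C\rho$.

If $nL\notin\mathbb Z$, then $\frac\pi2\delta_n\le\rho+\ell|\omega^0-\pi n|\le C\rho$. If $nL\in\mathbb Z$, both graph phases lie in $\frac\pi2\mathbb Z$ at $\pi n$. Their derivatives are positive and bounded, so $|\omega^0-\pi n|\ge c$. In both cases
$$\rho\ge c\delta_n\ge cMk .$$

For large $M$ this dominates all $O(k)$ errors. In particular, $\omega^0$ is at distance at least $cMk$ from all other graph edges. Passing to $B$ therefore preserves the order of distinct graph edges. Each graph gap thus corresponds to a gap of $B$ with the same $m_e,m_o$.

At the edge of $B$ corresponding to $\omega^0$, formulas (3), (8), (9) and $\gamma'>0$ give three facts.

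1. Each of the four differences between one of $\vartheta_e,\varphi_e$ and one of $\vartheta_o,\varphi_o$ lies in the same open quadrant as $\frac\pi2+\tau^0$, at distance at least $k$ from its ends.
2. $\varphi_e-\vartheta_e$ has the sign of $(\mu-1)\tan\tau^0$ and modulus at least $k$.
3. $\varphi_o-\vartheta_o$ has the sign of $1-\mu$ and modulus at least $ck$.

Since $k\ge\omega_0\varepsilon$, the edge is regular. By fact 1, the parity opposite to that of the edge contributes nothing to (12) at this end.

At an odd edge, fact 3 shows that a lower end contributes exactly when $\mu>1$, and an upper end exactly when $\mu<1$.

At an even lower end, $\hat\vartheta_e-\hat\vartheta_o\in(-\frac\pi2,0)$, so $\tan\tau^0>0$ by fact 1. At an even upper end, $\hat\vartheta_e-\hat\vartheta_o\in(0,\frac\pi2)$, so $\tan\tau^0<0$. By fact 2, either end contributes exactly when $\mu<1$.

The end $0$ contributes nothing, because $\hat\varphi_p(0+)=0$. We have obtained the first four rows of the table.

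### 6.2 Double edges

Here $L$ is rational. We first show that
$$2\gamma(\tfrac12)\neq\frac1{1+\ell},\qquad z_o(\tfrac12)\neq z_e(\tfrac12).\tag{18}$$
Put $\theta=\arctan\frac12$. Then $\pi\gamma(\frac12)=\theta-\log\frac54$ and $\pi R(\frac12)=3\theta+2\log\frac58$. Equality in (18) would mean
$$(L+2)\theta-\pi=\log r,\qquad\text{with }r=(\tfrac54)^{L+2}\text{ or }r=\tfrac85(\tfrac54)^{L+1/2},\text{ respectively}.$$
In both cases $r>1$ is algebraic. Since $e^{i\theta}=(2+i)/\sqrt5$ and $L$ is rational, $r^i$ would be algebraic too. This contradicts the Gelfond–Schneider theorem, which says that $a^b$ is transcendental for algebraic $a\ne0,1$ and algebraic $b\notin\mathbb Q$.

Now put $\kappa=\pi n\varepsilon$ and $\omega=\pi n+\kappa z$, with $|z|\le C$. Then $\tau=\tau^0(\pi n)+\kappa(\ell z-1)+O(\kappa^2)$. Modulo $\pi$, and up to errors $O(\kappa^2)$, (3) becomes
$$\vartheta_o(\omega;b)=\tfrac{n\pi}2+\tfrac\kappa2\big(z-z_o(b)\big),$$
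$$\vartheta_e(\omega;b)=\begin{cases}\frac{(n+1)\pi}2+\kappa\big(\frac z2+b(\ell z-1)\big)&\text{at a crossing},\\[2pt] \frac{n\pi}2+\kappa\big(\frac12+\frac\ell b\big)\big(z-z_e(b)\big)&\text{at a flat band}.\end{cases}$$

*Crossing.* The two edges of $B$ are at $z=2\gamma(\frac12)+O(\kappa)$ and $z=(1+\ell)^{-1}+O(\kappa)$. By (18) they are separated, and $\mathcal D>0$ between them. At the odd and the even edge respectively,
$$\varphi_o-\vartheta_o=\kappa\big(\gamma(\tfrac12)-\gamma(\tfrac\mu2)\big)+O(\kappa^2),\qquad\varphi_e-\vartheta_e=\kappa\,\frac{1-\mu}{2(1+\ell)}+O(\kappa^2).$$
Both differences have the sign of $1-\mu$. Phases of opposite parity differ by $\frac\pi2+O(\kappa)$ modulo $\pi$. So both edges are regular, and at each edge the opposite parity contributes nothing.

By (12) the gap contains exactly one eigenfrequency. It comes from the upper end if $\mu<1$ and from the lower end if $\mu>1$. Proposition 9 now gives (b).

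*Flat band.* The two edges are at $z=z_\pm+O(\kappa)$. By (18) they are separated, and $\mathcal D<0$ between them. They are regular unless the flat band is exceptional.

Put $c_o=\frac12$ and $c_e=\frac12+2\ell/\mu$. At the upper end of the gap on the left, and at the lower end of the gap on the right, we have respectively
$$\hat\varphi_p=\tfrac\pi2+\kappa c_p\big(z_--z_p(\tfrac\mu2)\big)+O(\kappa^2),\qquad\hat\varphi_p=\kappa c_p\big(z_+-z_p(\tfrac\mu2)\big)+O(\kappa^2).$$
This gives the last two rows of the table, with margins at least $c\kappa\geq\varepsilon^2$.

### 6.3 Conclusion

The gaps and counts in (a) follow from §§6.1–6.2 and Proposition 9.

For the location statement, let $\omega^0\in G$ be a graph eigenfrequency. It solves the graph version of $\Psi_e=j\pi$, with $j\in\{0,1\}$, and comes from an ordinary end. By §6.1, the same equation has a root in the corresponding gap of $B$.

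Extend $\psi$ by $0$ to the left of that gap and by $\frac\pi2$ to the right. By (2) and (3), for a suitable $C$ and $k=\varepsilon\omega^0$, every phase of $B$ at $\omega^0+Ck$ exceeds the corresponding graph phase at $\omega^0$. The reverse holds at $\omega^0-Ck$. Since $\psi$ increases with each phase,
$$\Psi_e(\omega^0-Ck)<j\pi<\Psi_e(\omega^0+Ck).$$
So the root is within $Ck$ of $\omega^0$, and Proposition 9 completes (a).

Under the hypotheses of (c), all relevant edges are regular. Every gap of $B$ that meets the range was treated in (a) or (b). Lemma 8 and the bound $A_1\ge4\omega_0^2$ exclude all other positive eigenfrequencies. Finally, $0$ is not an eigenvalue because $\Omega$ has infinite area. ∎

**Proof of Corollary 3.** If $L$ is rational, all $n\le c/\varepsilon$ are admissible. Whenever $nL\in\mathbb Z$, $\pi n$ is a crossing for one value of $\sigma$, and (b) gives an eigenfrequency near it.

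If $L$ is irrational, equidistribution shows that the $n$ with $\delta_{n-1},\delta_n,\delta_{n+1}\ge\frac1{10}$ have density at least $\frac25$. For such $n\le c/\varepsilon$, these three integers are admissible. The two values of $\tan\tau^0(\pi n)$, for $\sigma=0,1$, have opposite signs. So $\pi n$ is an upper end for one $\sigma$ and a lower end for the other. It therefore contributes exactly one odd mode to the ladder, for any $\mu\neq1$.

For each $\sigma$, the even graph phase increases by more than $\frac\pi2$ on $(\pi n,\pi(n+1))$. This interval thus contains an ordinary end, which contributes a mode when $\mu<1$. This proves (i).

For (ii), (8) shows that each $\sigma$ has $(L+1)N+O(1)$ ordinary ends below $\pi N$. They contribute only if $\mu<1$. Add one odd mode for each $n$, and apply (c). ∎

## 7. Proof of Theorem 4

Here $\ell=1$ and $\varepsilon=1-\delta$ with $\delta\to0$. We work with eigenvalues rather than frequencies. All estimates are uniform for $\mu/4\le a<\frac12$.

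Consider three problems on $Q(a)$, labelled ND, DN and NN by their conditions on $x=0$ and $x=\frac12$. All other conditions are Neumann. Let $\lambda_{ND}(a)$, $\lambda_{DN}(a)$, $\lambda_{NN}(a)$ be their first positive eigenvalues.

As $\delta\to0$, the eigenvalues of each problem converge to those of the rectangle $(0,\frac12)\times(0,1)$. This follows from the min–max principle. For upper bounds, restrict functions from the rectangle to $Q(a)$. For lower bounds, restrict $w\in H^1(Q(a))$ to $y<1-\delta$, which loses mass at most $C\delta\|w\|^2_{H^1}$.

On the rectangle, all three eigenvalues equal $\pi^2$ and are simple. The eigenfunctions are $v=\cos\pi x$, $\sin\pi x$ and $\cos\pi y$, respectively.

Put $\mathfrak r(v,w)=\int_{Q(a)}(\nabla v\cdot\nabla w-\pi^2vw)$. Suppose that $|\mathfrak r(v,w)|\le\rho\|w\|_{H^1}$ on the form domain. Expanding in eigenfunctions shows that the part of $v$ orthogonal to the relevant eigenfunction has $H^1$ norm $O(\rho)$. Hence
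$$(\lambda-\pi^2)\|v\|^2=\mathfrak r(v,v)+O(\rho^2),\qquad\|v\|^2=\tfrac14+O(\delta).$$

For ND and DN, $\mathfrak r(v,w)$ is the integral of $w\,\partial_xv$ over $\{a\}\times(1-\delta,1)$. The $L^4$ trace inequality on $(0,a)\times(0,1)$ gives $\rho\le C\delta^{3/4}$.

For NN, it is the integral of $w\,\partial_yv$ over $(a,\frac12)\times\{1-\delta\}$, where $\partial_yv=O(\delta)$. So $\rho\le C\delta(\frac12-a)^{1/2}$.

Evaluating $\mathfrak r(v,v)$, we find
$$\begin{aligned}\lambda_{ND}(a)&=\pi^2-2\pi\delta\sin2\pi a+O(\delta^{3/2}),\\ \lambda_{DN}(a)&=\pi^2+2\pi\delta\sin2\pi a+O(\delta^{3/2}),\\ \lambda_{NN}(a)&=\pi^2+(\tfrac12-a)\big(4\pi^2\delta+O(\delta^2)\big).\end{aligned}\tag{19}$$

In particular, $\lambda_{NN}>\pi^2$. Also $\lambda_{ND}<\pi^2$, because $\mathfrak r(v,v)=-\frac{\pi\delta}2\sin2\pi a<0$ for $v=\cos\pi x$. If $u\geq0$ is the DN ground state, then
$$(\lambda_{DN}-\pi^2)\int u\sin\pi x=\pi\cos\pi a\int_{1-\delta}^1u(a,y)\,dy\ge0 ,$$
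so $\lambda_{DN}\ge\pi^2$. Therefore
$$\lambda_-:=\lambda_{ND}(\tfrac\varepsilon2)<\pi^2\le\lambda_+:=\min\{\lambda_{DN}(\tfrac\varepsilon2),\lambda_{NN}(\tfrac\varepsilon2)\}.$$

Reflecting the eigenfunctions gives Bloch solutions, so $\lambda_\pm\in\sigma_{\rm ess}(A_0)$. The lowest antiperiodic eigenvalue is $\lambda_-$, so the first band contains $[0,\lambda_-]$.

By (19), $\lambda_\pm=\pi^2+O(\delta^{3/2})$. At $a=\mu\varepsilon/2$, on the other hand,
$$\lambda_{ND}\le\pi^2-c\delta,\qquad\min\{\lambda_{DN},\lambda_{NN}\}\ge\pi^2+c\delta .$$
For small $\delta$, every cell $\Omega\cap\{|x-j|<\frac12\}$, including the perturbed one, thus has two properties:

- with Dirichlet conditions on the cuts, its first eigenvalue is at most $\lambda_-$;
- with Neumann conditions on the cuts, its second eigenvalue is at least $\lambda_+$.

By bracketing, the Neumann Laplacian on any $N$ consecutive cells has its $N$-th eigenvalue at most $\lambda_-$ and its $(N+1)$-st at least $\lambda_+$. It has no spectrum in $(\lambda_-,\lambda_+)$. So for $\lambda$ in this interval and every $u\in D(A_0)$ with bounded support,
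$$\|(A_0-\lambda)u\|\ge\min(\lambda-\lambda_-,\lambda_+-\lambda)\,\|u\| .$$
Such $u$ form a core, as one sees using cut-offs in $x$ that are constant near each rung. Hence $(\lambda_-,\lambda_+)$ lies in the resolvent set of $A_0$. ∎

## References

1. B. Delourme, S. Fliss, P. Joly, E. Vasilevskaya, *Trapped modes in thin and infinite ladder like domains. Part 1: Existence results*, Asymptot. Anal. 103 (2017), 103–134; arXiv:1709.06345.
2. B. Delourme, S. Fliss, P. Joly, E. Vasilevskaya, *Trapped modes in thin and infinite ladder like domains. Part 2: Asymptotic analysis and numerical application*, Asymptot. Anal., doi:10.3233/ASY-191573.
3. O. Post, *Spectral convergence of quasi-one-dimensional spaces*, Ann. Henri Poincaré 7 (2006), 933–973.
4. D. Grieser, *Spectra of graph neighborhoods and scattering*, Proc. London Math. Soc. 97 (2008), 718–752.
5. S. A. Nazarov, *Breakdown of cycles and the possibility of opening spectral gaps in a square lattice of thin acoustic waveguides*, Izv. Math. 82 (2018), 1148–1195.
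6. B. M. Brown, V. Hoang, M. Plum, I. Wood, *Spectrum created by line defects in periodic structures*, Math. Nachr. 287 (2014), 1972–1985.
7. P. Joly, A. Semin, *Construction and analysis of improved Kirchoff conditions for acoustic wave propagation in a junction of thin slots*, ESAIM Proc. 25 (2008), 44–67.
8. N. Marcuvitz, *Waveguide Handbook*, McGraw-Hill, 1951.
9. D. V. Evans, M. Levitin, D. Vassiliev, *Existence theorems for trapped modes*, J. Fluid Mech. 261 (1994), 21–31.
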